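\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lt}{length}
\DeclareMathOperator{\soc}{socle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Small centralizers with few generators]{Small centralizers and small
maximal commutative matrix algebras with few generators}
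\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two commuting $n\times n$ matrices generate an algebra of dimension
$\leq n,$ and have a centralizer of dimension $\geq n.$
For any fixed number $d$ of commuting matrices, the first of these bounds
was recently shown to survive up to a constant factor.
We show that the second fails by a power of $n.$

Over every field, four commuting matrices can have a centralizer of
dimension $O(n^{6/7}),$ and twelve can generate a maximal commutative
subalgebra of dimension $O(n^{12/13}).$
For large fixed $d,$ the least possible dimension in either problem is
$n^{2/3+\Theta(1/d)}.$
Thus the exponent $2/3,$ known to be the right one when the number of
generators is unrestricted, can be approached with boundedly many
generators, but cannot be reached.

All the self-extension groups of our modules are small as well.
It follows that the variety of commuting quadruples of matrices
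has components of dimension at most $n^2+O(n^{6/7}).$

The lower bound needs no base field.
If $R$ is a commutative Artinian local ring whose maximal ideal is
generated by $d\geq1$ elements, then every $R$-module $M$ of finite length
satisfies $\lt(M)\leq d!\,\lt(\End_R(M))^{3/2-1/(2d)}.$
\end{abstract}

\maketitle

\section{Background and motivation}\label{S.background}

Bergman's notes \cite{B.min} and \cite{B.cmtg} compare the length of an
Artinian ring with the lengths of its faithful modules.
The model for such comparisons is the theorem of Motzkin and Taussky
\cite{MT} and Gerstenhaber \cite{Ger}.
They proved that the variety of commuting pairs of matrices is irreducible.
Consequently, if $R$ is the unital algebra generated by two commuting
endomorphisms of a finite-dimensional vector space $M$ over a field $k,$
then
\begin{equation}\label{d.Ger}
\dim R\ \leq\ \dim M\ \leq\ \dim\End_R(M).
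\end{equation}
Here $\End_R(M)$ is the centralizer of the two endomorphisms.
In particular, a maximal commutative subalgebra of the $n\times n$
matrices which has two generators has dimension exactly $n.$

When many generators are allowed, both inequalities fail badly.
A commutative algebra of $n\times n$ matrices can have dimension
$\lfloor n^2/4\rfloor+1.$
In the other direction, Courter \cite{Cou} found a maximal commutative
subalgebra of dimension $13$ for $n=14,$ and Laffey \cite{Laf} found such
subalgebras of dimension $3h^2+1$ for $n=h^3+3h.$
Laffey's algebras have radical of cube zero, so the number of generators
they need grows at least like $n^{1/3}.$

That the exponent $2/3$ in those examples cannot be lowered is due to
Gustafson \cite{Gus} and Laffey \cite{Laf}.
One can see this by looking, as in \cite{B.min}, at the top and bottom
of the module.
Let $R$ be a commutative Artinian local ring with radical $J(R),$ let $M$
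be a faithful module of finite length, and let $a$ and $b$ be the lengths
of $M/J(R)M$ and $\soc(M).$
Then $M$ is generated by $a$ elements and its Matlis dual by $b$
elements, so $\lt(M)\leq\min(a,b)\lt(R).$
Since $\End_R(M)$ contains both $R$ and $\Hom_R(M/J(R)M,\,\soc(M)),$ we get
\begin{equation}\label{d.easy}
\lt(M)\ \leq\ \lt(R)\,\lt(\End_R(M))^{1/2}\ \leq\ \lt(\End_R(M))^{3/2}.
\end{equation}

How much of~\eqref{d.Ger} remains if the number $d$ of generators is
fixed, while $n$ grows?
For the left-hand inequality, Bergman \cite[\S6]{B.cmtg} asked whether it
holds up to a factor depending only on $d.$
Li, Luo, Song and Zeng \cite{LLSZ} have now proved that it does, and the
factor has been improved in \cite{LSZ}.
So the large commutative algebras owe their size entirely to having many
generators.

We shall see that this is not so for the small ones.
Fix a field $k.$
Write $z_d(n)$ for the least dimension of the centralizer of $d$
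commuting $n\times n$ matrices over $k,$ and $w_d(n)$ for the least
dimension of a maximal commutative subalgebra of the $n\times n$ matrices
which can be generated by $d$ elements.
Clearly $z_d(n)\leq w_d(n)\leq n.$
Our main results are
\begin{align}
z_d(n)\ &=\ O\bigl(n^{(2m+2)/(3m+1)}\bigr)
&&\text{for } d\geq4,\ m=\lfloor d/2\rfloor,\label{d.z}\\
w_d(n)\ &=\ O\bigl(n^{(2m^2+2m)/(3m^2-1)}\bigr)
&&\text{for } d\geq12,\ m=\lfloor d/4\rfloor,\label{d.w}\\
z_d(n)\ &\geq\ (n/d!)^{2d/(3d-1)}
&&\text{for } d\geq1.\label{d.lower}
\end{align}
Each of the three exponents exceeds $2/3$ by an amount of order $1/d.$
I know of no earlier example, with a bounded number of generators, in
which either dimension is even $o(n),$ nor of an earlier lower bound for
$d\geq3$ with exponent greater than $2/3.$
The coefficients of $1/d$ in our upper and lower bounds do not agree,
and we leave open whether $z_3(n)=n.$

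The modules giving~\eqref{d.z} are built in \S\ref{S.cent}.
In \S\ref{S.max} we attach a second module to them along top and socle,
and get~\eqref{d.w}.
In \S\ref{S.ext} we bound all their self-extension groups, and deduce that
the varieties of commuting matrices have very small components.
The lower bound~\eqref{d.lower} is proved in \S\ref{S.lower}, which can be
read independently.

Rings and algebras are unital.
The constants implied by the symbol $O(\ )$ depend only on the numbers of
generators involved, and never on $k.$

\section{Long modules with few endomorphisms}\label{S.cent}

The proof of~\eqref{d.easy} tells us what to look for.
The module should be about as long as a direct sum of many copies of $R,$
and should have a small top and a small socle.
A free module over a Gorenstein algebra has these properties, but it has a
full matrix ring of endomorphisms.
We shall remove nearly all of these by tying the copies together with a
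pencil of linear maps, namely multiplication by linear forms on spaces of
binary forms.

Let $P=\bigoplus_iP_i=k[\xi,\eta],$ graded by degree.
Let $G=G_0\oplus\dots\oplus G_N,$ where $N\geq1$ and $G_0=k,$ be a graded
commutative algebra such that
\begin{equation}\label{d.G}
G\text{ is generated by }u_1,\dots,u_m\in G_1,\qquad
\soc(G)=G_N,\qquad \dim G_N=1.
\end{equation}
For an integer $t\geq1,$ define two subspaces of $G\otimes_kP$:
\begin{equation}\label{d.RM}
R\ =\ \bigoplus_{i=0}^N G_i\otimes P_i,\qquad
M\ =\ M(G,t)\ =\ \bigoplus_{i=0}^N G_i\otimes P_{t+i}.
\end{equation}
We write $R_i$ and $M_i$ for the $i$-th summands.
Then $R$ is the subalgebra generated by the $2m$ elements $u_j\xi$ and
$u_j\eta,$ and $M$ is a faithful graded $R$-module generated by $M_0=P_t.$
An element of $G\otimes P$ killed by all the $u_j\xi$ is killed by all the
$u_j,$ so $\soc(M)=M_N.$
Thus
\begin{equation}\label{d.ab}
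\dim M/J(R)M\ =\ t+1,\qquad \dim\soc(M)\ =\ t+N+1.
\end{equation}

(Modules over Segre products are also used in \cite{LLSZ}, for the
opposite purpose of finding faithful modules much {\em shorter} than the
algebra.
There the second factor is the dual of a polynomial ring.)

\begin{proposition}\label{P.End}
In the above situation, $\End_R(M)=R+\Hom_k(M/J(R)M,\,\soc(M)).$
Moreover,
\begin{equation}\label{d.dims}
\dim M\ =\ \dim R+t\dim G,\qquad
\dim\End_R(M)\ =\ \dim R+t\,(t+N+2).
\end{equation}
\end{proposition}

\begin{proof}
Every endomorphism is a sum of homogeneous ones, and is determined by its
restriction to $M_0.$
So it suffices to consider an endomorphism $\varphi$ of degree $i,$ where
$0\leq i\leq N.$
Those of degree $N$ are exactly the linear maps $M/J(R)M\to\soc(M).$

Suppose $i<N.$
For $f\in P_{t-1}$ and each $j$ we have
$(u_j\xi)(\eta f)=(u_j\eta)(\xi f)$ in $M.$
Applying $\varphi,$ we find that the element
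$\xi\,\varphi(\eta f)-\eta\,\varphi(\xi f)$ of $G_i\otimes P$ is killed by
every $u_j.$
Since $G_i$ meets $\soc(G)$ trivially, that element is zero.
Hence, writing $\varphi_c=\varphi(\xi^c\eta^{t-c}),$ we have
$\xi\varphi_c=\eta\varphi_{c+1}$ for $0\leq c<t,$ and therefore
\[
\xi^c\varphi_0\ =\ \eta^c\varphi_c\qquad(0\leq c\leq t).
\]
Now $G_i\otimes P$ is a free $P$-module.
So the case $c=t$ shows that $\varphi_0=\eta^t\rho$ for some
$\rho\in G_i\otimes P_i=R_i,$ and then
$\varphi_c=\xi^c\eta^{t-c}\rho$ for all $c.$
Thus $\varphi$ is multiplication by $\rho.$

The first formula in~\eqref{d.dims} holds because
$\dim P_{t+i}=\dim P_i+t.$
For the second, note that $\End_R(M)$ differs from $R$ only in degree $N,$
where its dimension is $(t+1)(t+N+1)$ instead of $N+1.$
\end{proof}

So we want $\dim G$ to be much larger than $N.$
For $s\geq2$ we shall use the algebra
\begin{equation}\label{d.Gs}
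G(s)\ =\ k[u_1,\dots,u_m]/(u_1^s,\dots,u_m^s),
\end{equation}
which satisfies~\eqref{d.G}, with $\dim G(s)=s^m,$ $N=m(s-1),$ and
$\dim R=O(s^{m+1}).$

To get every value of $n,$ we use the following device.
Regard a $d$-tuple of commuting nilpotent matrices as a module over
$k[X_1,\dots,X_d].$
By {\em padding} it by $h$ dimensions we shall mean taking its direct sum
with
\[
k[X_1,\dots,X_d]/((X_1-1)^h,X_2,\dots,X_d).
\]
The two summands have disjoint supports.
Hence padding adds one and the same $h$-dimensional direct factor to the
algebra generated by the matrices and to their centralizer.

\begin{theorem}\label{T.cent}
Let $m\geq2$ and $d\geq2m.$
Then $z_d(n)=O(n^{(2m+2)/(3m+1)}).$
In particular, for every $n$ there are four commuting $n\times n$ matrices
whose centralizer has dimension $O(n^{6/7}).$
\end{theorem}

\begin{proof}
We may assume $n$ large.
Put $E=n^{(2m+2)/(3m+1)},$ $s=\lceil E^{1/(m+1)}\rceil$ and $G=G(s).$
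Then $\dim R=O(E)=o(n),$ so there is a $t\geq1$ such that
\[
0\ \leq\ n-\dim R-t\,s^m\ <\ s^m.
\]
It satisfies $t\leq n/s^m\leq E^{1/2}.$
Since also $N=O(E^{1/2}),$ formula~\eqref{d.dims} gives
$\dim\End_R(M)=O(E).$
Take the $2m$ generators of $R$ acting on $M,$ add $d-2m$ zero matrices,
and pad to dimension $n.$
The padding is by fewer than $s^m=O(E)$ dimensions.
\end{proof}

\section{Getting maximal commutative subalgebras}\label{S.max}

The algebra $\End_R(M)$ of Proposition~\ref{P.End} is commutative, and so
is already a maximal commutative subalgebra of $\End_k(M).$
But it needs more than $t^2$ generators, since most maps from the top of
$M$ to its socle are not sums of products of elements of its radical.
The remedy is to give those maps a second route from top to socle, along
which they do factor.

\begin{lemma}\label{L.glue}
Let $R'=k\oplus J'$ and $R''=k\oplus J''$ be finite-dimensional commutative
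local algebras with radicals $J'$ and $J'',$ and let $M',$ $M''$ be
finite-dimensional faithful modules over them, with $\soc(M')\subseteq J'M'$ and
$\soc(M'')\subseteq J''M''.$
Suppose that $M'/J'M'$ and $M''/J''M''$ have the same dimension $a,$ that
the two socles have the same dimension $b,$ and that
\[
\End_{R'}(M')\ =\ R'+\Hom_k(M'/J'M',\,\soc(M')),\qquad
\End_{R''}(M'')\ =\ R''.
\]
Then $R'$ and $R''$ have commuting actions on a space $V$ of dimension
$\dim M'+\dim M''-a-b,$ such that the sum of their images is a maximal
commutative subalgebra of $\End_k(V).$
\end{lemma}

\begin{proof}
Choose vector space decompositions
\[
M'\ =\ T\oplus U'\oplus Q,\qquad M''\ =\ T\oplus U''\oplus Q,
\]
in which $Q$ is the socle, $J'M'=U'\oplus Q$ and $J''M''=U''\oplus Q.$
Here the two copies of $T,$ and the two copies of $Q,$ have been identified
arbitrarily.
Let $V=T\oplus U'\oplus U''\oplus Q.$
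Let $J'$ act on $V=M'\oplus U''$ as given on $M'$ and as zero on $U'',$ and
let $J''$ act symmetrically.
Then $J'J''=J''J'=0$ on $V,$ so the image $R$ of $k+J'+J''$ is a
commutative subalgebra.

Let $\varphi$ centralize $R.$
Write $\varphi'$ for the map $M'\to M'$ obtained by restricting $\varphi$
and projecting along $U'',$ and define $\varphi''$ similarly.
Since $V=M'\oplus U''$ as an $R'$-module, $\varphi'$ is an
$R'$-endomorphism; likewise $\varphi''$ is an $R''$-endomorphism.
Subtracting an element of $R''$ from $\varphi,$ we may assume
$\varphi''=0.$
The $T\to T$ component of $\varphi'$ is then zero, so $\varphi'$ is the sum
of an element $\rho\in J'$ and a map from top to socle.
Subtract $\rho$ from $\varphi.$
This changes $\varphi''$ by a map which kills $U''\oplus Q$ and carries $T$
into $Q.$
So now both $\varphi'$ and $\varphi''$ are maps from top to socle.

The subspace $J'V=U'\oplus Q$ is invariant under $\varphi.$
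Hence $\varphi$ agrees there with $\varphi',$ and so is zero there.
Similarly $\varphi$ is zero on $U''.$
Finally, the components of $\varphi|_T$ in $T,$ $U'$ and $U''$ are
components of $\varphi'$ or $\varphi'',$ so they vanish.
Thus $\varphi$ is just a map $T\to Q.$
Any such map is a nilpotent endomorphism of $M'',$ hence is given by an
element of $J''.$
So $\varphi\in R.$
\end{proof}

For $M''$ we need a module with prescribed top and socle, over an algebra
with few generators, whose dimension is not much more than $ab.$

\begin{lemma}\label{L.second}
Let $l,a,b\geq2.$
Then there is a commutative local algebra $R''=k\oplus J'',$ generated by
$2l$ elements of $J'',$ with a faithful module $M''$ such that
$\End_{R''}(M'')=R'',$ $\soc(M'')\subseteq J''M'',$ and
\[
\dim M''/J''M''=a,\qquad\dim\soc(M'')=b,\qquad
\dim M''=\dim R''=O\bigl((ab)^{l/(l-1)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sigma\geq1$ be least such that there are at least $b$ monomials of
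degree $\sigma$ in $l$ variables.
Then $\sigma^{l-1}/(l-1)!\leq\binom{\sigma+l-2}{l-1}<b.$
Choose $b$ such monomials, and let $B$ be the quotient of the polynomial
ring by all monomials dividing none of them.
The chosen monomials form a basis of $\soc(B),$ and
$\dim B\leq(\sigma+1)^l=O(b^{l/(l-1)}).$
Construct $A$ from $a$ in the same way.

Let $R''=A\otimes_kB$ and $M''=A^*\otimes_kB,$ where $A^*=\Hom_k(A,k).$
The endomorphism ring, top and socle of a tensor product of modules over
$A$ and $B$ are the tensor products of those of the factors.
We have $\End_A(A^*)=A$ and $\End_B(B)=B.$
The top and socle of $A^*$ have dimensions $a$ and $1,$ and those of $B$
have dimensions $1$ and $b.$
As $\soc(B)\subseteq J(B),$ all the assertions follow.
\end{proof}

\begin{theorem}\label{T.max}
Let $m,l\geq2$ be integers such that
\[
\gamma\ =\ \frac32-\frac1{m+1}-\frac1{2l}\ >\ 1.
\]
Then for every $n,$ the algebra of $n\times n$ matrices over $k$ has a
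maximal commutative subalgebra which is generated by $2m+2l$ elements and
has dimension $O(n^{1/\gamma}).$

In particular, taking $l=m\geq3,$ we get~\eqref{d.w}; and
$w_{12}(n)=O(n^{12/13}).$
\end{theorem}

\begin{proof}
We may assume $n$ large.
Put $E=n^{1/\gamma},$ $s=\lceil E^{1/(m+1)}\rceil$ and $G=G(s).$
Consider any $t$ with $1\leq t\leq n/s^m.$
Since $\gamma=m/(m+1)+(l-1)/(2l),$ we have $t\leq E^{(l-1)/(2l)}.$
The hypothesis $\gamma>1$ says that $1/(m+1)<(l-1)/(2l),$ so also
$N=O(E^{(l-1)/(2l)}).$

Let $M'=M(G,t),$ over the algebra $R'=R$ of~\eqref{d.RM}.
Let $R''$ and $M''$ be given by Lemma~\ref{L.second}, with $a=t+1$ and
$b=t+N+1.$
Then $R',$ $R''$ and $M''$ all have dimension $O(E).$
By~\eqref{d.ab} and Proposition~\ref{P.End}, Lemma~\ref{L.glue} applies.
It gives a maximal commutative subalgebra of $\End_k(V)$ which has
dimension $O(E)$ and is generated by $2m+2l$ nilpotent elements.
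By~\eqref{d.dims},
\[
t\,s^m\ \leq\ \dim V\ \leq\ t\,s^m+CE,
\]
where $C$ depends only on $m$ and $l.$

Now take $t=\lfloor(n-CE)/s^m\rfloor,$ which is positive because $E=o(n).$
Then $0\leq n-\dim V\leq CE+s^m=O(E),$ and padding completes the proof.
\end{proof}

\section{Self-extensions, and small components of commuting
varieties}\label{S.ext}

The variety of commuting $d$-tuples of $n\times n$ matrices has a principal
component, the closure of the simultaneously diagonalizable tuples, of
dimension $n^2+(d-1)n.$
For $d\geq4$ smaller components are known.
See Jelisiejew and \v Sivic \cite{JS}, and, for the closely related Hilbert
schemes, Satriano and Staal \cite{SS}, whose examples lie on the same
quadric cone as ours for $m=2.$
In the examples I know, for fixed $d,$ the excess of the dimension over
$n^2$ is still proportional to $n.$
The modules $M(G,t)$ do better.

The reason is geometric.
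Each point $(\xi:\eta)$ of the projective line gives a copy of
$\mathrm{Spec}\,G$ in affine $2m$-space, and two different copies meet only
in the reduced origin.
The module $M(G,t)$ is the space of global sections of this family of
algebras, twisted by $\cO(t).$
So its self-extensions can be computed on $\PP^1\times\PP^1,$ by the usual
calculation for an integral transform \cite{Muk}.
Pairs of distinct points contribute little, while on the diagonal the two
twists cancel.

\begin{proposition}\label{P.Ext}
Regard $M=M(G(s),t)$ as a module over the polynomial ring $S$ in $2m$
variables, acting by the elements $u_j\xi$ and $u_j\eta.$
Then
\[
\sum\nolimits_i\dim\Ext^i_S(M,M)\ =\ O(s^{m+1}+t^2).
\]
\end{proposition}

\begin{proof}
The groups $\Ext^i_S(M,M)$ are the cohomology groups of the Koszul complex
of $2m$ commuting operators on $\End_k(M),$ namely the commutators with the
$u_j\xi$ and $u_j\eta.$
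We first express that complex in terms of sheaves.

Let $Y=\PP^1\times\PP^1,$ with coordinates $\xi',\eta'$ and $\xi'',\eta''$
on the two factors, and let $\Delta\cong\PP^1$ be the diagonal.
Let
\[
\cA\ =\ \mathrm{Sym}\bigl(\cO(1,0)\oplus\cO(0,1)\bigr)\ =\
\bigoplus\nolimits_{p,q\geq0}\cO(p,q)\,v^pw^q,
\]
where $v$ and $w$ are placeholders of degree $1.$
This sheaf of algebras has the global sections
\[
\delta_1\ =\ \xi''w-\xi'v,\qquad\delta_2\ =\ \eta''w-\eta'v.
\]
Let $\cE=\cA/(v^s,w^s)$ be the quotient by all summands with $p\geq s$ or
$q\geq s.$
Let $\cK$ be the Koszul complex $\cE\to\cE^2\to\cE$ of $\delta_1,\delta_2,$
placed in cohomological degrees $0,1,2$ and twisted by $\cO(1-s,0).$

Tensor together $m$ copies of $\cK$ over $\cO_Y,$ and twist by
$\cO(-t-2,t).$
Index the summands of the $j$-th copy of $\cE$ by $\alpha_j=s-1-p$ and
$\beta_j=q.$
The result is then a Koszul complex on the bundle
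\begin{equation}\label{d.bundle}
\bigoplus\nolimits_{\alpha,\beta\in\{0,\dots,s-1\}^m}
\cO(-t-|\alpha|-2,\ t+|\beta|).
\end{equation}
This bundle has cohomology only in degree $1.$
By Serre duality on the first factor of $Y,$ the $(\alpha,\beta)$ summand
contributes $\Hom_k(u^\alpha P_{t+|\alpha|},\,u^\beta P_{t+|\beta|}).$
So the first cohomology group of~\eqref{d.bundle} is $\End_k(M).$
Under this identification, the operator $\xi''w$ of the $j$-th copy is
composition on the left with $u_j\xi,$ and $\xi'v$ is composition on the
right with $u_j\xi;$ similarly for $\eta.$
Hence
\begin{equation}\label{d.hyper}
\Ext^i_S(M,M)\ \cong\
\mathbb H^{i+1}\bigl(Y,\ \cK^{\otimes m}(-t-2,t)\bigr).
\end{equation}

Let us say that a complex is {\em built from} a list of sheaves if, in the
derived category, it is an iterated extension of shifts of those sheaves,
each used once.
A bounded complex is built from its terms, and also from its cohomology
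sheaves.
I claim that
\begin{equation}\label{d.built}
\begin{minipage}[c]{0.85\textwidth}
$\cK$ is built from four line bundles $\cO(p,q)$ with $|p|,|q|\leq s,$
together with $O(s)$ sheaves $\cO_\Delta(c)$ with $|c|\leq s+1.$
\end{minipage}
\end{equation}

To see this, consider the map
$(\delta_1,\delta_2):\cO^2\to\cO(1,0)\oplus\cO(0,1).$
Its first component is surjective, and its determinant is an equation for
$\Delta.$
So its cokernel is $\cO_\Delta(1),$ whence
\begin{equation}\label{d.quot}
\cA/(\delta_1,\delta_2)\ =\
\cO_Y\oplus\bigoplus\nolimits_{c\geq1}\cO_\Delta(c),
\end{equation}
with $\cO_\Delta(c)$ in degree $c.$
Moreover, locally on $Y,$ a change of basis of $\cO^2$ turns
$\delta_1,\delta_2$ into $v-fw$ and $hw,$ where $f$ is a function and $h$
a local equation for $\Delta.$
So they form a regular sequence in $\cA.$

Form the Koszul complex over $\cA$ on $\delta_1,\delta_2,v^s,w^s,$ the last
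two being regarded as maps $\cA\otimes\cO(s,0)\to\cA$ and
$\cA\otimes\cO(0,s)\to\cA,$ and twist it by $\cO(1-s,0).$
Since $v^s,w^s$ is locally a regular sequence, this complex is
quasi-isomorphic to $\cK.$
Since $\delta_1,\delta_2$ is one too, it is also quasi-isomorphic to a
complex made of four copies of~\eqref{d.quot}, twisted by
\[
\cO(1-s,0),\qquad\cO(1,0),\qquad\cO(1-s,s),\qquad\cO(1,s).
\]
All these complexes split according to the usual internal grading of a
Koszul complex, in which the four copies begin in degrees $0,s,s,2s.$
In internal degree $c,$ each copy contributes either $0,$ or the line
bundle just displayed, or $\cO_\Delta(c+1-s).$
And $\cK$ is zero in internal degrees $c>2s,$ so those degrees may be
discarded.
This proves~\eqref{d.built}.

The derived tensor product of $\cO_\Delta(c)$ and $\cO_\Delta(c')$ over
$\cO_Y$ has the two cohomology sheaves $\cO_\Delta(c+c')$ and
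$\cO_\Delta(c+c'-2).$
So by~\eqref{d.built}, $\cK^{\otimes m}$ is built from $4^m$ line bundles
$\cO(p,q)$ with $|p|,|q|\leq ms,$ and $O(s^m)$ sheaves $\cO_\Delta(c)$ with
$|c|=O(s).$
After twisting by $\cO(-t-2,t),$ each of the former has total cohomology of
dimension at most $(t+ms+1)^2.$
Each of the latter becomes $\cO_\Delta(c-2),$ whose total cohomology has
dimension $|c-1|=O(s).$
The total dimension of hypercohomology is subadditive in exact triangles,
so~\eqref{d.hyper} gives the result.
\end{proof}

\begin{theorem}\label{T.comp}
Let $m\geq2,$ $d\geq2m$ and $\theta=(2m+2)/(3m+1).$
Then for every $n$ there is an $n$-dimensional module $M$ over
$S=k[X_1,\dots,X_d]$ with $\sum_i\dim\Ext^i_S(M,M)=O(n^\theta).$

Hence, for $k$ algebraically closed, the variety of commuting $d$-tuples of
$n\times n$ matrices has an irreducible component of dimension at most
$n^2+O(n^\theta).$
\end{theorem}

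\begin{proof}
Use the module from the proof of Theorem~\ref{T.cent}, for which
$s^{m+1}+t^2=O(n^\theta).$
Each additional variable acting as zero doubles the total dimension of the
Koszul cohomology, and padding by $h$ dimensions adds $2^dh$ to it.
So the first assertion follows from Proposition~\ref{P.Ext}.

At the corresponding tuple, the tangent space of the scheme defined by the
commutation relations is the space of Koszul $1$-cocycles in $\End_k(M)^d.$
Its dimension is $n^2-\dim\End_S(M)+\dim\Ext^1_S(M,M),$ and this bounds the
dimension of every component through that point.
\end{proof}

\section{A lower bound, for arbitrary commutative Artinian
rings}\label{S.lower}

We now show that a bound on the number of generators does improve
on~\eqref{d.easy}, by a power.
The plan is to regard $M$ as a module over a curve singularity of small
multiplicity, and to examine $M$ and its dual along each branch of the
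curve, where modules split into cyclic summands.
The two may be large along different branches.
The main point is that on each branch we are free to use the smaller of
them.

\begin{proposition}\label{P.curve}
Let $(\Lambda,\fm)$ be a complete Cohen--Macaulay local ring of dimension
$1$ with infinite residue field.
Let $x,g\in\fm$ be nonzerodivisors, and let $M$ be a module of finite
length with $gM=0.$
Then
\begin{equation}\label{d.curve}
\lt(M)^2\ \leq\ \lt(\Lambda/x\Lambda)\,\lt(\Lambda/g\Lambda)\,
\lt(\End_\Lambda(M)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of minimal primes of $\Lambda.$
For $\fp\in\Pi,$ let $\mu_\fp$ be the length of the Artinian ring
$\Lambda_\fp,$ and let $V_\fp$ be the normalization of $\Lambda/\fp.$
By completeness, $V_\fp$ is a discrete valuation ring, finite over
$\Lambda.$
For any module $X$ of finite length, put
\[
\nu_\fp(X)\ =\ \mu_\fp\,\lt_\Lambda(X\otimes_\Lambda V_\fp).
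\]
By right exactness of the tensor product, $\nu_\fp$ does not increase on
passing to a factor module, and is subadditive on short exact sequences.
Hence
\begin{equation}\label{d.nu1}
\nu_\fp(X)\ \leq\ \lt(X)\,\nu_\fp(\Lambda/\fm)\ \leq\
\lt(X)\,\nu_\fp(\Lambda/x\Lambda).
\end{equation}

If $\Phi$ is a square matrix over $\Lambda$ whose determinant is a
nonzerodivisor, then
\begin{equation}\label{d.det}
\lt(\coker\Phi)\ =\ \sum\nolimits_{\fp\in\Pi}\nu_\fp(\coker\Phi).
\end{equation}
Indeed, neither side changes on replacing $\Phi$ by the $1\times1$ matrix
$\det\Phi,$ and the $1\times1$ case is the additivity formula for
multiplicities; see \cite[Lemmas~A.2.6 and~A.2.7]{Ful}.

For $\Pi'\subseteq\Pi,$ let $\fa(\Pi')$ be the intersection of those
primary components of the zero ideal which belong to the primes in $\Pi'.$
Our next claim is a form of the familiar bound of a length by a
Buchsbaum--Rim multiplicity:
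\begin{equation}\label{d.nu2}
\text{if}\quad\fa(\Pi')X=0,\quad\text{then}\quad
\lt(X)\ \leq\ \sum\nolimits_{\fp\in\Pi'}\nu_\fp(X).
\end{equation}
If $\Pi'$ is empty, then $X=0.$
Otherwise $\Lambda/\fa(\Pi')$ is again Cohen--Macaulay of dimension $1,$
with the same $\mu_\fp$ and $V_\fp$ for $\fp\in\Pi';$ so we may assume
$\Pi'=\Pi.$
Write $X=\Lambda^a/K.$
For each $\fp,$ the image of $K$ spans a free submodule $K_\fp$ of rank $a$
in $V_\fp^a.$
Take $a$ linear combinations of a fixed finite generating set of $K.$
The condition that they give a basis of $K_\fp$ is the nonvanishing of a
nonzero polynomial, over the residue field of $V_\fp,$ in the residues of
the coefficients.
As $\Lambda/\fm$ is infinite, we can meet this condition for all $\fp$ at
once.
Let $\Phi$ have these $a$ elements as its columns.
Its determinant lies in no minimal prime, so is a nonzerodivisor.
The module $X$ is a factor module of $\coker\Phi,$ and
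$\nu_\fp(X)=\nu_\fp(\coker\Phi)$ for all $\fp.$
So~\eqref{d.nu2} follows from~\eqref{d.det}.

Now let $M^\vee$ be the Matlis dual of $M.$
Let $\Pi'$ be the set of $\fp$ with $\nu_\fp(M)\leq\nu_\fp(M^\vee),$ let
$\Pi''$ be its complement, and put $\fa'=\fa(\Pi'),$ $\fa''=\fa(\Pi'').$
Then $\fa'\fa''=0.$
So $M/\fa'M$ is a factor module of $M$ killed by $\fa',$ while
$(\fa'M)^\vee$ is a factor module of $M^\vee$ killed by $\fa''.$
Applying~\eqref{d.nu2} to these two modules and adding, we get
\begin{equation}\label{d.min}
\lt(M)\ \leq\ \sum\nolimits_{\fp\in\Pi}
\min\bigl(\nu_\fp(M),\,\nu_\fp(M^\vee)\bigr).
\end{equation}

Fix $\fp,$ and let $\pi$ be a uniformizer of $V=V_\fp.$
Write $gV=\pi^LV,$ and
\[
M\otimes V\ \cong\ \bigoplus\nolimits_iV/\pi^{b_i}V,\qquad
M^\vee\otimes V\ \cong\ \bigoplus\nolimits_jV/\pi^{c_j}V.
\]
All $b_i$ and $c_j$ are $\leq L,$ so $b_ic_j\leq L\min(b_i,c_j).$
On the other hand, $(M\otimes_\Lambda M^\vee)\otimes V$ is the direct sum
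of the modules $V/\pi^{\min(b_i,c_j)}V.$
Summing over $i$ and $j,$ we find that
\[
\nu_\fp(M)\,\nu_\fp(M^\vee)\ \leq\
\nu_\fp(\Lambda/g\Lambda)\,\nu_\fp(M\otimes_\Lambda M^\vee).
\]
The Matlis dual of $M\otimes_\Lambda M^\vee$ is $\End_\Lambda(M).$
So by~\eqref{d.nu1} and~\eqref{d.min},
\[
\lt(M)\ \leq\ \lt(\End_\Lambda(M))^{1/2}\sum\nolimits_{\fp\in\Pi}
\bigl(\nu_\fp(\Lambda/x\Lambda)\,\nu_\fp(\Lambda/g\Lambda)\bigr)^{1/2}.
\]
The Cauchy--Schwarz inequality and the $1\times1$ case of~\eqref{d.det} now
give~\eqref{d.curve}.
\end{proof}

To find a suitable curve we call on three classical facts.
Let $(S,\fm)$ be a Noetherian local ring of dimension $d\geq1$ with
infinite residue field, let $I$ be an $\fm$-primary ideal, and let $e(\ )$
denote Hilbert--Samuel multiplicity.
By the theorem of Risler and Teissier \cite[\S17.4]{HS}, there are
$f_1,\dots,f_{d-1},g\in I$ and $x\in\fm$ such that $(f_1,\dots,f_{d-1},g)$
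and $(f_1,\dots,f_{d-1},x)$ are parameter ideals, with multiplicities
\begin{equation}\label{d.RT}
e(f_1,\dots,f_{d-1},g)\ =\ e(I),\qquad
e(f_1,\dots,f_{d-1},x)\ =\ e(I^{[d-1]},\fm^{[1]}),
\end{equation}
the last symbol denoting a mixed multiplicity.
The inequality of Teissier, Rees and Sharp \cite[\S17.7]{HS} and that of
Lech \cite{Lech} say, respectively, that
\begin{equation}\label{d.TL}
e(I^{[d-1]},\fm^{[1]})^d\ \leq\ e(I)^{d-1}e(\fm),\qquad
e(I)\ \leq\ d!\,e(\fm)\lt(S/I).
\end{equation}

\begin{theorem}\label{T.lower}
Let $(S,\fm)$ be a Cohen--Macaulay local ring of dimension $d\geq1,$ let
$M$ be an $S$-module of finite length, and let $R=S/\Ann(M).$
Then
\begin{equation}\label{d.T.lower}
\begin{aligned}
\lt(M)\ &\leq\ d!\,e(\fm)\,\lt(R)^{1-1/(2d)}\,\lt(\End_R(M))^{1/2}\\
&\leq\ d!\,e(\fm)\,\lt(\End_R(M))^{3/2-1/(2d)}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
We may assume $M\neq0.$
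Replace $S$ by the completion of $S[z]_{\fm S[z]}.$
This is a flat local extension whose closed fiber is a field, so it is
Cohen--Macaulay of dimension $d,$ and none of the numbers
in~\eqref{d.T.lower} changes.
Thus we may assume $S$ complete, with infinite residue field.

Let $I=\Ann(M),$ choose elements as in~\eqref{d.RT}, and put
$\Lambda=S/(f_1,\dots,f_{d-1}).$
This is a Cohen--Macaulay ring of dimension $1,$ in which $x$ and $g$ are
nonzerodivisors, and $M$ is a $\Lambda$-module killed by $g.$
In a Cohen--Macaulay ring the multiplicity of a parameter ideal is its
colength.
So by~\eqref{d.RT} and~\eqref{d.TL},
\[
\lt(\Lambda/x\Lambda)\,\lt(\Lambda/g\Lambda)\ \leq\
e(\fm)^{1/d}\,e(I)^{2-1/d}\ \leq\ (d!\,e(\fm))^2\,\lt(R)^{2-1/d}.
\]
Proposition~\ref{P.curve} now gives the first inequality.
The second holds because $R$ embeds in $\End_R(M).$
\end{proof}

\begin{corollary}\label{C.lower}
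Let $d\geq1.$
If $R$ is a commutative Artinian local ring whose maximal ideal is
generated by $d$ elements, then every $R$-module $M$ of finite length
satisfies
\[
\lt(M)\ \leq\ d!\,\lt(\End_R(M))^{3/2-1/(2d)}.
\]
Likewise, over any field, the centralizer of $d$ commuting $n\times n$
matrices has dimension at least $(n/d!)^{2d/(3d-1)}.$
\end{corollary}

\begin{proof}
By the Cohen structure theorem, $R$ is a homomorphic image of a regular
local ring of dimension $d,$ and for such a ring $e(\fm)=1.$
This gives the first assertion.

For the second, decompose $k^n$ as a $k[X_1,\dots,X_d]$-module according to
the maximal ideals in its support.
The localizations at these ideals are regular of dimension $d,$ and the
centralizer is the product of the endomorphism rings of the summands.
Let the $i$-th summand have residue degree $r_i$ over $k,$ and endomorphism
ring of length $E_i.$
With $\gamma=3/2-1/(2d)\geq1,$ Theorem~\ref{T.lower} gives
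$n\leq d!\sum_ir_iE_i^\gamma\leq d!\,(\sum_ir_iE_i)^\gamma,$
as required.
\end{proof}

\section{Examples, remarks, and questions}\label{S.misc}

\subsection{A small example}
Take $G=k[u_1,u_2]/(u_1^2,u_2^4)$ and $t=1$ in Proposition~\ref{P.End}.
The homogeneous components of $G$ have dimensions $1,2,2,2,1,$ so
$\dim R=24,$ $\dim M=32$ and $\dim\End_R(M)=31.$
In the monomial basis, this gives four commuting $32\times32$ matrices with
entries $0$ and $1$ whose centralizer, over every field, has dimension $31.$

\subsection{How much room there is in Theorem~\ref{T.lower}}
The module $M(G,t)$ is a module over the homogeneous coordinate ring of the
Segre variety $\PP^{m-1}\times\PP^1,$ which is Cohen--Macaulay of dimension
$m+1.$
With $s$ and $t$ chosen as in the proof of Theorem~\ref{T.cent}, its length
is at least a constant times $\lt(\End_R(M))^{3/2-1/(m+1)}.$
So for Cohen--Macaulay rings of dimension $d\geq3,$ the exponent
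$3/2-1/(2d)$ in~\eqref{d.T.lower} cannot be replaced by anything smaller
than $3/2-1/d.$
The latter value would be a natural one: it equals $1$ for $d=2,$ in
agreement with~\eqref{d.Ger}, and tends to the exponent in~\eqref{d.easy}.

\begin{question}\label{Q.exp}
Does the final bound of~\eqref{d.T.lower} hold for $d\geq2$ with exponent
$3/2-1/d,$ and some constant depending on $S$?
Is the exponent in Theorem~\ref{T.cent} best possible for $d=2m$?
\end{question}

For four matrices, our results place the exponent between $8/11$ and $6/7.$

\subsection{Fewer generators}
The construction of \S\ref{S.cent} rests on a family of planes, or larger
subspaces, which meet one another only at the origin.
There is no such family in $3$-space, and I do not know the answer to

\begin{question}\label{Q.three}
Does the centralizer of three commuting $n\times n$ matrices always have
dimension at least $n$?
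\end{question}

Corollary~\ref{C.lower} gives the lower bound $(n/6)^{3/4}.$

Finally, in \S\ref{S.max} we spent separate generators on the two modules
being attached, and made no attempt at economy.

\begin{question}\label{Q.twelve}
What is the least $d$ such that $w_d(n)=o(n)$?
\end{question}

By~\eqref{d.Ger} and Theorem~\ref{T.max}, it lies between $3$ and $12.$

\end{document}
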